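\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[top=2cm, bottom=2.2cm, left=2.8cm, right=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)},itemsep=0pt}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\Cpt}{\mathbb{K}}
\newcommand{\Bdd}{\mathbb{B}}
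\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\defeq}{\mathrel{\vcentcolon=}}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spc}{spec}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}
\renewcommand{\Re}{\operatorname{Re}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\title{The exact range of validity of the odd~spectral~localiser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1cm}
\begin{abstract}
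We determine all tuning parameters and spectral thresholds for which a bound
on~$\norm{[D,v]}$ guarantees that the odd spectral localiser of a unitary~$v$
is invertible and computes the index pairing. In particular, it suffices to
truncate at~$\lambda=\norm{[D,v]}$, and no smaller truncation determines the
index in general. In the interior of the same range, we represent the pairing
of~$v$ with an arbitrary odd unbounded Kasparov module on a spectrally
truncated submodule, without assuming that a spectral decomposition exists.
\end{abstract}

\tableofcontents

\section{Introduction}
This note answers the question of how much of the spectrum of~$D$ is needed
to compute the index pairing of a unitary~$v$ with an odd unbounded Kasparov
module~$(\cA,E,D)$. Li and Mesland \cite[Theorems 4.8 and 4.13]{LM} represent
this pairing on a submodule of low-lying spectrum, provided that the submodule
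is complemented and that the spectral threshold is a large multiple
of~$\norm{[D,v]}$. We remove the first assumption and replace the second by the
optimal one. For spectral triples, this gives a necessary and sufficient
condition on the parameters of the odd spectral localiser of Loring and
Schulz-Baldes \cite{LS17,LS19}.

\subsubsection*{The odd index pairing}
Let~$A$ and~$B$ be C*-algebras with~$A$ unital. An odd unbounded Kasparov
$A$-$B$--module~$(\cA,E,D)$ defines an extension of~$A$ by~$\Cpt_B(E)$. Its
boundary map sends the class of a unitary~$v\in\cA$ to the \emph{index pairing}
\[
  \ip{[v],[D]}\in\K_0(\Cpt_B(E)),
\]
whose image in~$\K_0(B)$ is the Kasparov product of~$[v]$ and~$[D]$.
For~$B=\CC$ we have a spectral triple~$(\cA,\cH,D)$, and the pairing is the
Fredholm index of the compression of~$v$ to the range of~$\chi_{>0}(D)$.

\subsubsection*{The odd spectral localiser and its parameters}
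Fix~$C>0$ with~$\norm{[D,v]}\leq C$. For a spectral triple and
$\kappa,\lambda>0$, the spectral localiser~$L_{\kappa,\lambda}$ is the
compression of
\[
  L_\kappa\defeq\begin{pmatrix}\kappa D&v\\ v^*&-\kappa D\end{pmatrix}
\]
to the finite-dimensional range of~$\chi_{[-\lambda,\lambda]}(D\oplus D)$. It
is known to be invertible, with half-signature~$\ip{[v],[D]}$, under each of
the following conditions.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Reference & Condition & Forces\\
\hline
\cite{LM} & $\kappa C<\varepsilon/4$, \ $\kappa\lambda>1/\delta$, \
$\varepsilon+\delta<1/400$ & $\lambda>2.56\cdot10^6\,C$\\
\cite{LS19,DSW,vdD} & $\kappa C\leq1/12$, \ $\kappa\lambda>2$ & $\lambda>24\,C$\\
\cite{CS} & $\kappa C<1/5.56$, \ $\kappa\lambda>2$ & $\lambda>11.12\,C$\\
\hline
\end{tabular}
\end{center}
The last row is the criterion of Cerjan and Schulz-Baldes, specialised to
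unitaries and global norms. They write it out for the even localiser and note
that it carries over to the odd one.

The exact condition is expressed by the following \emph{threshold function}.
Let $b_0\defeq(3+\sqrt{33})/12\approx0.7287$ and
\begin{equation}\label{eq:R}
R(b)\defeq\begin{cases}
\sqrt b, & 0\leq b\leq\frac19,\\
3-2\sqrt{2-2b}, & \frac19\leq b\leq\frac12,\\
2b, & \frac12\leq b\leq b_0,\\
\text{the unique~$r>1$ with~$\Phi(r,b)=0$}, & b_0\leq b<1,
\end{cases}
\end{equation}
where
\begin{equation}\label{eq:Phi}
  \Phi(r,b)\defeq r^2-2r-1+\tfrac12(1-b)(r-1)+\sqrt{2(2r+1-b)(1-b^2)}.
\end{equation}
The function~$R$ increases continuously from~$0$ to~$1+\sqrt2$. For spectral
triples, our main result (Theorem~\ref{thm:exact}) reads:
\begin{quote}
The matrix~$L_{\kappa,\lambda}$ is invertible with
half-signature~$\ip{[v],[D]}$ for all odd spectral triples and all unitaries
with~$\norm{[D,v]}\leq C$, \emph{if and only if}
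\[
  \kappa C<2\qquad\text{and}\qquad\kappa\lambda\geq R(\kappa C/2).
\]
\end{quote}
For instance, one may take~$\kappa=1/C$ and any~$\lambda\geq C$.
For~$\lambda<C$, no formula in the truncations of~$D$ and~$v$ can give the
index (Example~\ref{ex:shift}). One may also take any~$\kappa<2/C$
with~$\kappa\lambda\geq1+\sqrt2$. At the other end, for
$\lambda\geq\frac32C$ the smallest admissible~$\kappa$ is~$C/(2\lambda^2)$, so
the product~$\kappa\lambda$ need not be bounded away from zero.

For general~$B$ we prove (Theorem~\ref{thm:main} and
Corollary~\ref{cor:module}) that the index pairing is represented on a
truncated submodule whenever
\begin{equation}\label{eq:adm}
  \kappa C<2\qquad\text{and}\qquad\kappa\lambda>R(\kappa C/2).
\end{equation}
This holds for every Kasparov module, and the truncation can be confined to
any spectral interval~$[-\lambda',\lambda']$ with~$\lambda'>\norm{[D,v]}$.

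\subsubsection*{Outline}
Write~$L_\kappa=X+H$, where~$X$ is the diagonal part and~$H$ the off-diagonal
part. Then~$H^2=1$ and~$\norm{XH+HX}\leq2b$ with~$b=\kappa C/2$. The argument
has five steps.
\begin{enumerate}
\item For~$b<1$ the operator~$X+H$ is invertible, and its positive spectral
projection represents the index pairing (Section~\ref{sec:pairing}).
\item For~$r>R(b)$, the \emph{inverse}~$(X+H)^{-1}$ is positive on the spectral
subspace~$X\geq r$ and negative on the spectral subspace~$X\leq-r$
(Proposition~\ref{prop:positive}). This is the main estimate. It takes the
place of the usual lower bound for the square of the truncated localiser.
\item It follows that~$X+hHh$ is invertible for every positive contraction~$h$
that commutes with~$X$ and equals~$1$ where~$\abs X<r$. Such~$h$ form a convex
set, so the K-theory class of~$X+hHh$ is that of~$X+H$.
\item Taking for~$h$ a continuous function of~$D$ gives the result for Hilbert
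C*-modules. Taking a spectral projection gives the signature formulae,
including the semi-finite one.
\item The estimate in (2) is saturated by matrices of size two and three. From
these we build spectral triples for which the localiser fails
(Section~\ref{sec:optimal}).
\end{enumerate}
We also give a sufficient condition for invertible elements that are not
unitary (Theorem~\ref{thm:invertible}). That condition is optimal only
asymptotically; we do not determine the exact range for such elements.

\subsubsection*{Related works}
Kaad \cite{Kaad} constructed spectral localisers for \emph{even} Kasparov
modules without assuming a spectral decomposition, for small~$\kappa$ and
large~$\lambda$. The idea of replacing spectral projections by compactly
supported functions of~$D$ comes from his work, although our operator is a
different one. Van den Dungen \cite{vdD} derived the untruncated
localiser of a spectral triple from a Kasparov product, for~$\kappa C<1$.
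Section~\ref{sec:pairing} is a variant of the comparison with the localiser
of~$v=1$ made there and in \cite{LS19}, and it uses the rotation~$\Theta$
of \cite{LM}. The semi-finite localiser is due to Schulz-Baldes and
Stoiber \cite{SS}.

The criterion of \cite{CS} also allows local gaps and relative bounds, which we
do not consider. Lattice models are revisited in \cite{BSW}. Unbounded
Hamiltonians are the subject of \cite{SB}, and we do not claim priority for the
mere absence of the norm of the invertible element from
Theorem~\ref{thm:invertible}. Verhoeven \cite{Ver} studied the admissible
parameters numerically on~$\mathrm{SU}(2)$. The upper limit for~$\kappa$ that he
observed equals our bound~$2/C$, see Example~\ref{ex:SU2}.

\subsubsection*{Notation and convention}
Inner products are linear in the second variable. The characteristic function
of a set~$I$ is~$\chi_I$. A self-adjoint operator is called invertible if it
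has a bounded inverse, and a bounded operator is said to commute with it if it
commutes with its resolvents. An operator on~$\cH$ acts diagonally
on~$\cH\oplus\cH$ without change of notation. The algebra~$A$ always acts
unitally, so that~$D$ has compact resolvent.

\section{Preliminaries}

\subsection{Index data}
The following setting covers Kasparov modules and semi-finite spectral triples
at the same time. Put~$F(x)\defeq x(1+x^2)^{-1/2}$.

\begin{definition}
An \emph{index datum}~$(\cM,\cJ,D,v)$ on a Hilbert space~$\cH$ consists of a
C*-algebra~$\cM\subseteq\Bdd(\cH)$ containing the identity, a closed
ideal~$\cJ\subseteq\cM$, a self-adjoint operator~$D$ on~$\cH$ and a
unitary~$v\in\cM$, such that:
\begin{enumerate}
\item $F(D)\in\cM$ and~$(D+\ii)^{-1}\in\cJ$;
\item $v$ preserves~$\dom D$, and~$[D,v]$ extends to an element of~$\cM$.
\end{enumerate}
\end{definition}

By (1), $\varphi(D)$ lies in~$\cM$ for~$\varphi\in\mathrm C[-\infty,\infty]$,
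and in~$\cJ$ for~$\varphi\in\mathrm C_0(\R)$. Taking adjoints in (2) shows
that~$v^*$ preserves~$\dom D$ as well.

\begin{example}\label{ex:module}
Let~$(\cA,E,D)$ be an odd unbounded Kasparov $A$-$B$--module. Thus~$D$ is
self-adjoint and regular on the Hilbert $B$-module~$E$, its resolvent lies
in~$\Cpt_B(E)$, and the elements of~$\cA$ preserve~$\dom D$ and have
commutators with~$D$ in~$\End_B^*(E)$. Choose a faithful non-degenerate
representation of~$B$ on~$\cH_0$. Then~$\End^*_B(E)$ acts faithfully
on~$\cH=E\otimes_B\cH_0$, and~$D$ induces a self-adjoint operator on~$\cH$,
compatibly with the continuous functional calculus
(cf.~\cite[Chapters 4, 9 and 10]{Lance}). Every unitary~$v\in\cA$ gives an
index datum~$(\End_B^*(E),\Cpt_B(E),D,v)$.
\end{example}

\begin{example}\label{ex:semifinite}
Let~$(\cA,\cH,D)$ be a unital semi-finite spectral triple relative to a von
Neumann algebra~$\mathcal N$ with faithful normal semi-finite trace~$\tau$.
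Let~$\Cpt_\tau$ be the closed ideal generated by the $\tau$-finite projections.
Every unitary~$v\in\cA$ gives an index datum~$(\mathcal N,\Cpt_\tau,D,v)$.
\end{example}

\subsection{Cutoffs and bounded perturbations}
Fix an index datum.

\begin{definition}
A \emph{cutoff with threshold}~$\lambda>0$ is an element~$h\in\cM$ with
$0\leq h\leq1$ that commutes with~$D$ and is the identity
on~$\ran\chi_{(-\lambda,\lambda)}(D)$. We write~$\cJ_h\defeq\overline{h\cJ h}$,
a hereditary C*-subalgebra of~$\cJ$.
\end{definition}

The cutoffs with a given threshold form a convex set containing~$1$. For every
$\varphi\in\mathrm C_{\mathrm c}(\R)$
with~$\chi_{[-\lambda,\lambda]}\leq\varphi\leq1$, the operator~$\varphi(D)$ is
a cutoff.

\begin{remark}\label{rem:decomposition}
In Example~\ref{ex:module}, a cutoff~$P$ that is a projection gives a spectral
decomposition of~$E\oplus E$ in the sense of \cite[Definition 4.1]{LM}, with
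lower submodule~$PE\oplus PE$. There need not be any such~$P$ other than~$1$,
as one sees from~$E=B=\mathrm C_0(\R)$ with~$D$ the coordinate function.
\end{remark}

The next lemma is standard for~$h=1$, cf.~\cite{CP}. We shall also apply it
to~$\Mat_2(\cM)$ and~$\Mat_2(\cJ)$.

\begin{lemma}\label{lem:perturbation}
Let~$X$ be self-adjoint with~$F(X)\in\cM$ and~$(X+\ii)^{-1}\in\cJ$, and
let $\varphi\in\mathrm C[-\infty,\infty]$. For self-adjoint~$T\in\cM$, the
difference~$\varphi(X+T)-\varphi(X)$ lies in~$\cJ$ and depends
norm-continuously on~$T$. If~$T\in h\cM h$ for a positive~$h\in\cM$ commuting
with~$X$, then the difference lies in~$\overline{h\cJ h}$.
\end{lemma}

\begin{proof}
Membership of~$\cJ$ is the case~$h=1$ of the last assertion. For
real~$\mu\neq0$ put~$Q_T\defeq(X+T+\ii\mu)^{-1}$. Then
$Q_T=Q_0(1+TQ_0)^{-1}\in\cJ$, and since~$h$ commutes with~$Q_0$,
\[
  Q_T-Q_0=-Q_0TQ_0+Q_0TQ_TTQ_0\in h\cJ h.
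\]
Moreover~$\norm{Q_T-Q_{T'}}\leq\mu^{-2}\norm{T-T'}$. In the formula
\[
  F(x)=\frac1\pi\int_0^\infty\Big(\frac1{x+\ii\sqrt{1+t^2}}
  +\frac1{x-\ii\sqrt{1+t^2}}\Big)\dd t
\]
the partial integrals are bounded by~$1$, so it holds strongly for self-adjoint
operators. The resulting integral for~$F(X+T)-F(X)$ converges in norm. Hence
this difference lies in~$\overline{h\cJ h}$ and is continuous in~$T$. As~$F(X)$
commutes with~$h$, it multiplies~$\overline{h\cJ h}$ into itself. The claims
follow for polynomials in~$F$, which are dense
in~$\mathrm C[-\infty,\infty]$.
\end{proof}

\subsection{Almost anticommuting pairs}

\begin{definition}
Let~$b\geq0$. A \emph{$b$-pair}~$(X,H)$ on a Hilbert space~$\cK$ consists of a
self-adjoint operator~$X$ and a self-adjoint unitary~$H$ that
preserves~$\dom X$, such that~$\norm{XH+HX}\leq2b$.
\end{definition}

An index datum with~$\norm{[D,v]}\leq C$ gives the $(\kappa C/2)$-pair
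\begin{equation}\label{eq:XH}
  X=\begin{pmatrix}\kappa D&0\\0&-\kappa D\end{pmatrix},\qquad
  H=\begin{pmatrix}0&v\\v^*&0\end{pmatrix}.
\end{equation}
For any $b$-pair, write~$\xi_\pm\defeq\frac12(1\pm H)\xi$ for the components
of~$\xi$ in~$\cK_\pm\defeq\ker(H\mp1)$. If~$\xi\in\dom X$, then
\begin{gather}
  \abs{\ip{\xi_\pm,X\xi_\pm}}=\tfrac12\abs{\ip{\xi_\pm,(XH+HX)\xi_\pm}}
  \leq b\norm{\xi_\pm}^2,\label{eq:diagonal}\\
  \Re\ip{H\xi,X\xi}=\ip{\xi_+,X\xi_+}-\ip{\xi_-,X\xi_-}.\label{eq:HX}
\end{gather}
By \eqref{eq:diagonal}, the compression of~$X$ to~$\cK_-$ extends to a
self-adjoint operator~$Y$ on~$\cK_-$ with~$\norm Y\leq b$.

\begin{lemma}\label{lem:pair}
Let~$(X,H)$ be a $b$-pair with~$b<1$. Then~$L\defeq X+H$ is invertible,
$\norm{L^{-1}}\leq(1-b)^{-1}$, and
\[
  \ip{k,L^{-1}k}\geq-\ip{k_-,(1-Y)^{-1}k_-}\qquad\text{for all~$k\in\cK$.}
\]
\end{lemma}

\begin{proof}
For~$\xi\in\dom X$, \eqref{eq:diagonal} and \eqref{eq:HX} give
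\[
  \Re\ip{H\xi,L\xi}\geq(1-b)\norm{\xi_+}^2+\ip{\xi_-,(1-Y)\xi_-}
  \geq(1-b)\norm\xi^2 .
\]
Since~$L$ is self-adjoint, the first two claims follow. Now
take~$\xi=L^{-1}k$. From~$\xi=H\xi+2\xi_-$ we get
\[
  \ip{k,\xi}=\Re\ip{L\xi,H\xi}+2\Re\ip{k_-,\xi_-}
  \geq\ip{\xi_-,(1-Y)\xi_-}+2\Re\ip{k_-,\xi_-},
\]
and it remains to complete the square.
\end{proof}

\section{Index pairing via positive spectral projections}\label{sec:pairing}
In this section~$(\cM,\cJ,D,v)$ is an index datum, $\kappa,\lambda>0$,
and~$X,H$ are given by \eqref{eq:XH}. The sign~$\equiv$ denotes equality
modulo~$\cJ$ or~$\Mat_2(\cJ)$.

\subsection{The K-theory classes}
Choose a continuous~$\theta\colon\R\to[0,\pi/2]$ that equals~$0$
on~$(-\infty,-\lambda/2]$ and~$\pi/2$ on~$[\lambda/2,\infty)$.
Put~$s\defeq\sin\theta(D)$ and~$c\defeq\cos\theta(D)$. Modulo~$\cJ$ these are
complementary projections, independent of~$\theta$. They commute with~$v$
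modulo~$\cJ$, by Lemma~\ref{lem:perturbation} applied to~$v^*Dv=D+v^*[D,v]$.
So~$u\defeq svs+c^2$ is unitary modulo~$\cJ$, and we set
\[
  \ip{[v],[D]}\defeq\partial[u]\in\K_0(\cJ),
\]
where~$\partial\colon\K_1(\cM/\cJ)\to\K_0(\cJ)$ is the index map. In
Example~\ref{ex:module}, the map~$a\mapsto sas+\cJ$ is the Busby invariant of
the extension defined by~$D$. By naturality of~$\partial$, we recover the
pairing of the introduction, which is that of \cite[Section 2.2]{LM}.

Define
\[
  \Theta\defeq\begin{pmatrix}s&-c\\c&s\end{pmatrix},\qquad
  f\defeq\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
  q\defeq\Theta f\Theta^*=\begin{pmatrix}s^2&sc\\sc&c^2\end{pmatrix}.
\]
A projection~$p\in\Mat_2(\cM)$ with~$p\equiv q$ determines a class
\[
  \ind(p)\defeq[\Theta^*p\Theta]-[f]\in\K_0(\cJ),
\]
which is constant along norm-continuous paths of such projections.

\begin{lemma}\label{lem:support}
Let~$h$ be a cutoff with threshold~$\lambda$ and let~$T\in\Mat_2(\cM)$ be
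self-adjoint. If~$X+hTh$ is invertible,
then~$\chi_{>0}(X+hTh)-q\in\Mat_2(\cJ_h)$.
\end{lemma}

\begin{proof}
Choose~$0<\delta<\kappa\lambda$ such that~$(-\delta,\delta)$ misses the
spectrum of~$X+hTh$, and a continuous function~$\varphi$ equal to~$\chi_{>0}$
outside~$(-\delta,\delta)$. By Lemma~\ref{lem:perturbation},
$\chi_{>0}(X+hTh)-\varphi(X)\in\Mat_2(\cJ_h)$. Each entry of~$\varphi(X)-q$ has
the form~$\varphi_1(D)$
with~$\varphi_1\in\mathrm C_{\mathrm c}(-\lambda,\lambda)$,
and~$\varphi_1(D)=h\varphi_1(D)h\in\cJ_h$.
\end{proof}

\subsection{Representing the index pairing by the untruncated localiser}

\begin{proposition}\label{prop:untruncated}
If~$\kappa\norm{[D,v]}<2$, then~$L_\kappa$ is invertible and
\[
  \ind(\chi_{>0}(L_\kappa))=\ip{[v],[D]}.
\]
\end{proposition}

\begin{proof}
Let~$b\defeq\kappa\norm{[D,v]}/2$ and~$V\defeq\diag(v,1)$. For~$0\leq t\leq1$
put
\[
  K_t\defeq\begin{pmatrix}\kappa D+t\kappa v^*[D,v]&1\\1&-\kappa D\end{pmatrix},
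\]
so that~$L_\kappa=VK_1V^*$. The diagonal and off-diagonal parts of~$K_t$ form a
$b$-pair. By Lemma~\ref{lem:pair}, no~$K_t$ has spectrum in~$(b-1,1-b)$. By
Lemmas~\ref{lem:perturbation} and~\ref{lem:support}, the
projections~$\chi_{>0}(K_t)$ form a norm-continuous path and are
all~$\equiv q$.

The projection~$\chi_{>0}(K_0)$ is given by the same formula as~$q$,
with~$\theta$ replaced by~$\frac\pi4+\frac12\arctan(\kappa x)$. Linear
interpolation between the two angle functions continues the path to~$q$.
Since~$VqV^*\equiv q$, we may conjugate the whole path by~$V$, and obtain
\[
  \ind(\chi_{>0}(L_\kappa))=\ind(VqV^*)=[WfW^*]-[f],\qquad
  W\defeq\Theta^*V\Theta\diag(1,v^*).
\]
Now~$W$ is unitary, and
\[
  W=\begin{pmatrix}svs+c^2&(cs-svc)v^*\\sc-cvs&(cvc+s^2)v^*\end{pmatrix}
  \equiv\begin{pmatrix}u&0\\0&u^*\end{pmatrix}.
\]
Hence~$[WfW^*]-[f]=\partial[u]$ by the definition of the index map
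\cite[Chapter 9]{RLL}.
\end{proof}

\section{Spectral truncation in the optimal range}

\subsection{Positivity of the inverse}
Throughout this subsection~$(X,H)$ is a $b$-pair with~$0<b<1$,
and~$L\defeq X+H$.

\begin{lemma}\label{lem:variational}
Let~$\xi\in\dom X$, $\omega\in\cK$ and~$\eta\defeq(X-1)\xi+\omega$. Then
\[
  \ip{\eta,L^{-1}\eta}\geq\ip{\xi,(X-3)\xi}+2\Re\ip{\xi,\omega}
  +2\norm{\xi_-}^2-\ip{\omega_-,(1-Y)^{-1}\omega_-}.
\]
\end{lemma}

\begin{proof}
We have~$\eta=L\xi+k$ with~$k\defeq\omega-2\xi_+$. Therefore
\begin{align*}
  \ip{\eta,L^{-1}\eta}&=\ip{\xi,L\xi}+2\Re\ip{\xi,k}+\ip{k,L^{-1}k}\\
  &=\ip{\xi,X\xi}-3\norm{\xi_+}^2-\norm{\xi_-}^2+2\Re\ip{\xi,\omega}
  +\ip{k,L^{-1}k}.
\end{align*}
As~$k_-=\omega_-$, the claim follows from Lemma~\ref{lem:pair}.
\end{proof}

The first two terms in this bound involve only~$X$. We shall choose~$\xi$
and~$\omega$ so that the last two can be estimated by a function of~$X$ as
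well.

\begin{proposition}\label{prop:positive}
For every~$r>R(b)$ there is~$\delta>0$, depending only on~$b$ and~$r$, such that
\[
  \ip{\eta,L^{-1}\eta}\geq\delta\ip{\eta,X^{-1}\eta}\qquad
  \text{for all~$\eta\in\ran\chi_{[r,\infty)}(X)$.}
\]
\end{proposition}

\begin{proof}
Write~$R=R(b)$. We shall find a continuous function~$\varphi>0$
on~$(R,\infty)$, with~$x\varphi(x)\to1$ as~$x\to\infty$, such that
$\ip{\eta,L^{-1}\eta}\geq\ip{\eta,\varphi(X)\eta}$.
Then~$\delta\defeq\inf_{x\geq r}x\varphi(x)$ has the required property.

\emph{The case~$b\leq\frac12$.} For~$w\geq1$, take~$\xi=(X-1+w)^{-1}\eta$
and~$\omega=w\xi$ in Lemma~\ref{lem:variational}. Since~$Y\leq b$, we get
\begin{equation}\label{eq:small}
  \ip{\eta,L^{-1}\eta}\geq\ip{\xi,(X-3+2w)\xi}
  +\Big(2-\frac{w^2}{1-b}\Big)\norm{\xi_-}^2.
\end{equation}
If~$\frac19\leq b\leq\frac12$, choose~$w=\sqrt{2-2b}$. The right-hand side is
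then~$\ip{\xi,(X-R)\xi}$.

If~$b<\frac19$, then~$b=R^2$ and~$R<\frac13$. Choose~$w=2(1-R)$, so that the
last coefficient in \eqref{eq:small} is~$-2(1-3R)/(1+R)<0$. To
bound~$\norm{\xi_-}$ we use the integral solution of Sylvester's equation
\cite{Heinz}. The vectors~$\xi_t\defeq\ee^{-tX}\xi$
satisfy~$\norm{\xi_t}\leq\ee^{-Rt}\norm\xi$ for~$t\geq0$, and
differentiating~$\ip{\xi_t,H\xi_t}$ gives
\[
  \abs{\ip{\xi,H\xi}}=\abs[\Big]{\int_0^\infty\ip{\xi_t,(XH+HX)\xi_t}\dd t}
  \leq\frac bR\norm\xi^2=R\norm\xi^2.
\]
Thus~$\norm{\xi_-}^2\leq\frac12(1+R)\norm\xi^2$. Since
$-3+4(1-R)-(1-3R)=-R$, the right-hand side of \eqref{eq:small} is again at
least~$\ip{\xi,(X-R)\xi}$. In both subcases we may
take~$\varphi(x)=(x-R)/(x-1+w)^2$.

\emph{The case~$b>\frac12$.} Now~$R>1$. Lemma~\ref{lem:constants} provides
numbers~$m\geq1$ and~$w>0$ with
\begin{gather}
  m^2(R-3)+2mw+R-b=0,\label{eq:mw1}\\
  \frac{w^2}{1-y}\leq2(m^2-R)+b+y\qquad\text{for~$-b\leq y\leq b$.}
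  \label{eq:mw2}
\end{gather}
Put~$\ell(x)\defeq m+(x-R)/(2m)$ and
\[
  \sigma\defeq\big((X-1)\ell(X)+w\big)^{-1}\eta\in\dom X^2,\qquad
  \xi\defeq\ell(X)\sigma,\qquad\omega\defeq w\sigma.
\]
Then~$\eta=(X-1)\xi+\omega$. We expand
$\xi_-=m\sigma_-+\frac1{2m}((X-R)\sigma)_-$ and discard the square of the second
summand. Using~$2\sigma_-=\sigma-H\sigma$, \eqref{eq:HX} and
\eqref{eq:diagonal}, we find
\begin{align*}
  2\norm{\xi_-}^2&\geq2(m^2-R)\norm{\sigma_-}^2+2\Re\ip{\sigma_-,X\sigma}\\
  &=2(m^2-R)\norm{\sigma_-}^2+\ip{\sigma,X\sigma}-\ip{\sigma_+,X\sigma_+}
  +\ip{\sigma_-,Y\sigma_-}\\
  &\geq\ip{\sigma,(X-b)\sigma}+\ip{\sigma_-,(2(m^2-R)+b+Y)\sigma_-}.
\end{align*}
By \eqref{eq:mw2}, the last term is at
least~$\ip{\omega_-,(1-Y)^{-1}\omega_-}$. So Lemma~\ref{lem:variational} gives
\[
  \ip{\eta,L^{-1}\eta}\geq\ip{\sigma,Q(X)\sigma},\qquad
  Q(x)\defeq(x-3)\ell(x)^2+2w\ell(x)+x-b.
\]
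By \eqref{eq:mw1} we have~$Q(R)=0$, and
\[
  Q(R+t)=\Big(R-2+m^2+\frac wm\Big)t+\Big(1+\frac{R-3}{4m^2}\Big)t^2
  +\frac{t^3}{4m^2}.
\]
All three coefficients are positive, because~$R>1$ and~$m\geq1$. We may
therefore take~$\varphi(x)=Q(x)/((x-1)\ell(x)+w)^2$.
\end{proof}

A self-adjoint block matrix with one positive definite and one negative
definite diagonal block is invertible, whatever its off-diagonal block may be
(cf.~\cite{Van}). The next proof applies this observation to~$L^{-1}$.

\begin{theorem}\label{thm:cutoff}
Let~$r>R(b)$. Let~$h\in\Bdd(\cK)$ satisfy~$0\leq h\leq1$, commute with~$X$, and
be the identity on~$\ran\chi_{(-r,r)}(X)$. Then~$X+hHh$ is invertible.
\end{theorem}

\begin{proof}
Let~$Z$ be equal to~$\abs X^{-1}$ on~$\cK'\defeq\ker\chi_{(-r,r)}(X)$ and to
zero on its orthogonal complement. Split~$\eta\in\cK'$ as~$\eta'+\eta''$
according to~$X\geq r$ and~$X\leq-r$, so that~$XZ\eta=\eta'-\eta''$. Applying
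Proposition~\ref{prop:positive} to~$(X,H)$ and to~$(-X,-H)$ gives
\begin{equation}\label{eq:quasidefinite}
  \Re\ip{XZ\eta,L^{-1}\eta}=\ip{\eta',L^{-1}\eta'}-\ip{\eta'',L^{-1}\eta''}
  \geq\delta\ip{\eta,Z\eta}.
\end{equation}

Suppose that the self-adjoint operator~$X+hHh$ is not invertible. Then there
are unit vectors~$\xi_n\in\dom X$ with~$(X+hHh)\xi_n\to0$. Put
\[
  \psi_n\defeq h\xi_n,\qquad k_n\defeq H\psi_n,\qquad
  \eta_n\defeq(1-h^2)k_n\in\cK'.
\]
These sequences are bounded, and they satisfy~$X\psi_n+h^2k_n\to0$, that
is,~$L\psi_n-\eta_n\to0$. Hence \eqref{eq:quasidefinite} yields
\[
  \delta\ip{\eta_n,Z\eta_n}\leq\Re\ip{Z\eta_n,X\psi_n}+o(1)
  =-\ip{k_n,(1-h^2)Zh^2k_n}+o(1).
\]
The operator~$(1-h^2)Zh^2$ is a product of commuting positive operators,
so~$Z\eta_n\to0$. Since~$\norm{X^{-1}\eta_n}=\norm{Z\eta_n}$, we
get~$L^{-1}\eta_n=(1-L^{-1}H)X^{-1}\eta_n\to0$, and
therefore~$h\xi_n=\psi_n\to0$. It follows that~$X\xi_n\to0$, and
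then~$\norm{(1-h)\xi_n}\leq r^{-1}\norm{X\xi_n}\to0$. Thus~$\xi_n\to0$, a
contradiction.
\end{proof}

\begin{remark}
The theorem also bounds the spectral gap. For real~$\mu$, the pair~$(X-\mu,H)$
is a $(b+\abs\mu)$-pair. So~$\mu\notin\spc(X+hHh)$ whenever~$b+\abs\mu<1$
and~$r-\abs\mu>R(b+\abs\mu)$.
\end{remark}

\subsection{Truncating the index pairing}

\begin{theorem}\label{thm:main}
Let~$(\cM,\cJ,D,v)$ be an index datum with~$\norm{[D,v]}\leq C$, where~$C>0$.
Let~$\kappa,\lambda>0$ satisfy \eqref{eq:adm}, and let~$h$ be any cutoff with
threshold~$\lambda$. Then\textup{:}
\begin{enumerate}
\item The operator
\[
  L_{\kappa,h}\defeq\begin{pmatrix}\kappa D&hvh\\hv^*h&-\kappa D\end{pmatrix}
\]
is invertible.
\item The projection~$e_{\kappa,h}\defeq\Theta^*\chi_{>0}(L_{\kappa,h})\Theta$
satisfies~$e_{\kappa,h}-f\in\Mat_2(\cJ_h)$.
\item The inclusion~$\cJ_h\subseteq\cJ$ sends~$[e_{\kappa,h}]-[f]\in\K_0(\cJ_h)$
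to~$\ip{[v],[D]}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem~\ref{thm:cutoff} for the pair \eqref{eq:XH},
with~$b=\kappa C/2$ and~$r=\kappa\lambda$. Part (2) is Lemma~\ref{lem:support}.
For (3), note that~$h_t\defeq(1-t)h+t$ is a cutoff with threshold~$\lambda$
for~$0\leq t\leq1$. The operators~$L_{\kappa,h_t}$ are invertible by (1), and
they differ from~$X$ by a norm-continuous bounded path. So their spectra avoid
a common neighbourhood of zero, and by Lemma~\ref{lem:perturbation} their
positive spectral projections are norm-continuous in~$t$. Hence
$\ind(\chi_{>0}(L_{\kappa,h}))=\ind(\chi_{>0}(L_\kappa))$, and
Proposition~\ref{prop:untruncated} applies.
\end{proof}

\begin{corollary}\label{cor:module}
Let~$(\cA,E,D)$ be an odd unbounded Kasparov $A$-$B$--module, $v\in\cA$ a
unitary and~$\lambda'>\norm{[D,v]}$. There are~$\kappa>0$ and a
cutoff~$h=\varphi(D)$ with~$\varphi\in\mathrm C_{\mathrm c}(-\lambda',\lambda')$,
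such that~$\ip{[v],[D]}$ is represented by
\[
  [e_{\kappa,h}]-[f]\in\K_0(\Cpt_B(E_h)),\qquad
  E_h\defeq\overline{\varphi(D)E}.
\]
\end{corollary}

\begin{proof}
Choose~$\norm{[D,v]}<C<\lambda<\lambda'$ and~$\kappa=1/C$.
Since~$R(\frac12)=1$, condition \eqref{eq:adm} holds. Take
any~$\varphi\in\mathrm C_{\mathrm c}(-\lambda',\lambda')$
with~$\chi_{[-\lambda,\lambda]}\leq\varphi\leq1$. The algebra
$\overline{h\Cpt_B(E)h}$ is the closed span of the rank-one operators formed
from vectors in~$hE$, so it equals~$\Cpt_B(E_h)$.
\end{proof}

The submodule~$E_h$ need not be complemented. When a projection is available as
a cutoff, the class takes the form found in \cite{LM}.

\begin{corollary}\label{cor:projection}
In Theorem~\ref{thm:main}, suppose that~$h=P$ is a projection in~$\cJ$. Then the
compression of~$L_\kappa$ to~$P\cH\oplus P\cH$ is invertible. Its positive
spectral projection~$p_+$ lies in~$\Mat_2(\cJ)$,
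and~$\ip{[v],[D]}=[p_+]-[P]$.
\end{corollary}

\begin{proof}
The projection~$P$ commutes with~$L_{\kappa,P}$, $\Theta$ and~$f$, and the
compression in question is the restriction of~$L_{\kappa,P}$. So it is
invertible and~$p_+=\chi_{>0}(L_{\kappa,P})P$. Write~$e=e_{\kappa,P}$. Since
$e-f\in\Mat_2(P\cJ P)$, we have~$e(1-P)=f(1-P)$. Therefore
$[e]-[f]=[eP]-[fP]$. Finally,~$[fP]=[P]$, and the partial
isometry~$p_+\Theta\in\Mat_2(\cJ)$ shows that~$[eP]=[p_+]$.
\end{proof}

\subsection{Signature formulae}

\begin{theorem}\label{thm:signature}
Let~$(\cA,\cH,D)$ be an odd spectral triple and~$v\in\cA$ a unitary with
$\norm{[D,v]}\leq C$. If~$0<\kappa C<2$ and~$\kappa\lambda\geq R(\kappa C/2)$,
then~$L_{\kappa,\lambda}$ is invertible and
\[
  \tfrac12\sig(L_{\kappa,\lambda})=\ip{[v],[D]}.
\]
\end{theorem}

\begin{proof}
The spectrum of~$D$ is discrete, so the finite-rank
projection~$P=\chi_{[-\lambda,\lambda]}(D)$ is a cutoff with a threshold
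slightly larger than~$\lambda$. For that threshold \eqref{eq:adm} holds. By
Corollary~\ref{cor:projection}, the index
is~$\operatorname{rank}p_+-\operatorname{rank}P$. This is the half-signature,
because~$L_{\kappa,\lambda}$ is invertible of size~$2\operatorname{rank}P$.
\end{proof}

In Example~\ref{ex:semifinite}, the trace induces a
homomorphism~$\tau_*\colon\K_0(\Cpt_\tau)\to\R$ that sends the class of a
$\tau$-finite projection to its trace \cite[Theorem 6.4]{KNR}. The
$\tau$-signature~$\sig_\tau$ is the trace of the positive spectral projection
minus that of the negative one. The next result extends the range of parameters
in \cite[Theorem 4.21]{LM} and, for unitaries, in \cite{SS}.

\begin{theorem}
In Example~\ref{ex:semifinite}, let~$C>0$ with~$\norm{[D,v]}\leq C$, and assume
\eqref{eq:adm}. Then~$L_{\kappa,\lambda}$ is invertible
and~$\frac12\sig_\tau(L_{\kappa,\lambda})=\tau_*\ip{[v],[D]}$.
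\end{theorem}

\begin{proof}
The projection~$P=\chi_{[-\lambda,\lambda]}(D)$ is $\tau$-finite. Apply~$\tau_*$
to Corollary~\ref{cor:projection}, and note that the negative spectral
projection of~$L_{\kappa,\lambda}$ has trace~$2\tau(P)-\tau(p_+)$.
\end{proof}

\begin{example}\label{ex:SU2}
Let~$D$ be the Dirac operator of the unit sphere~$\mathrm{SU}(2)$, and
let~$v=\pi_j$ be the representation of spin~$j>0$. Up to a sign and a unitary
factor,~$[D,v]$ is~$4\sum_iS_i\otimes J_i$, where~$S_i$ and~$J_i$ are the
angular momentum matrices of spins~$\frac12$ and~$j$. This matrix has
eigenvalues~$2j$ and~$-2(j+1)$, so~$C=2(j+1)$. Thus the localiser gives the
index for every~$\kappa<1/(j+1)$, once~$\kappa\lambda\geq1+\sqrt2$. The
value~$1/(j+1)$ is the upper limit found numerically in
\cite[Section 5.1]{Ver}.
\end{example}

\subsection{Invertible elements}
The proof of Proposition~\ref{prop:positive} uses~$H^2=1$. For invertible
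elements we use a tapering function instead, as in \cite{LS19}, but apply it
to a null vector. Write~$t_+=\max(t,0)$ for real~$t$.

\begin{theorem}\label{thm:invertible}
Let~$(\cA,\cH,D)$ be an odd spectral triple. Let~$a\in\cA$ be invertible in~$A$,
with~$\norm{a^{-1}}\leq1/g$ and~$\norm{[D,a]}\leq C$. If
\begin{equation}\label{eq:invertible}
  \Big(1-\sqrt{\frac{\kappa C}{2g^2}}\Big)
  \Big(1-\frac{C}{2\kappa\lambda^2}\Big)_+^2>\frac{3C}{g\lambda},
\end{equation}
then the localiser~$L_{\kappa,\lambda}$ formed with~$a$ in place of~$v$ is
invertible, and its half-signature is~$\ip{[a],[D]}$.
\end{theorem}

\begin{proof}
Define~$X$ and~$H$ by \eqref{eq:XH}, with~$\kappa/g$ and~$a/g$ in place
of~$\kappa$ and~$v$. Put~$b=\kappa C/(2g^2)$ and~$r=\kappa\lambda/g$.
Then~$H^2\geq1$ and~$\norm{XH+HX}\leq2b$, and \eqref{eq:invertible} reads
$(1-\sqrt b)(1-b/r^2)_+^2>6b/r$.

We first show that~$X+hHh$ is injective for every cutoff~$h$ with
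threshold~$\lambda$. Suppose that~$\xi\neq0$ is in the kernel.
Then~$\psi\defeq h\xi\neq0$, since otherwise~$X\xi=0$ and so~$\xi=h\xi=0$.
Normalise~$\norm\psi=1$. From~$X\psi=-h^2H\psi$ and~$h^4\leq h^2$ we get
\[
  \norm{X\psi}^2\leq\ip{H\psi,h^2H\psi}=-\Re\ip{H\psi,X\psi}\leq b.
\]
Let~$G(x)\defeq(1-x^2/r^2)_+^2$. As~$G(X)h=G(X)$, we
have~$G(X)H\psi=-XG(X)\psi$. By Lemma~\ref{lem:taper},
\[
  \norm{G(X)\psi}\leq\norm{HG(X)\psi}\leq\norm{XG(X)\psi}+6b/r.
\]
Now~$G$ is a non-increasing convex function of~$x^2$. For the spectral measure
of~$\psi$, Chebyshev's integral inequality and Jensen's inequality give
\[
  \norm{XG(X)\psi}\leq\sqrt b\,\norm{G(X)\psi},\qquad
  \norm{G(X)\psi}\geq\ip{\psi,G(X)\psi}\geq(1-b/r^2)_+^2.
\]
Together these contradict \eqref{eq:invertible}.

In particular~$L_{\kappa,\lambda}$ is invertible. Let~$\lambda'>\lambda$, and
let~$P\leq P'$ be the spectral projections of~$D$ for~$[-\lambda,\lambda]$
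and~$[-\lambda',\lambda']$. The cutoffs~$P+t(P'-P)$ give a path of invertible
matrices from~$L_{\kappa,\lambda}\oplus gX(P'-P)$ to~$L_{\kappa,\lambda'}$. The
second summand has signature zero, so increasing~$\lambda$ does not change the
signature.

The bounded operators that preserve~$\dom D$ and have bounded commutator
with~$D$ form a $*$-algebra that is closed under holomorphic functional calculus
(cf.~\cite[Section 3.2]{BR}). It contains the unitary~$v=a\abs a^{-1}$. The
invertible operators~$a_t=(1-t)a+tv$, $0\leq t\leq1$, admit common
constants~$g'\leq1$ and~$C'>0$. Fix~$0<\kappa'\leq\kappa$
with~$\kappa'C'<2g'^2$. Choose~$\lambda'$ so large
that~$\kappa'\lambda'>1+\sqrt2$, and that \eqref{eq:invertible} holds both
for~$(g',C',\kappa',\lambda')$ and for all~$(g,C,\kappa'',\lambda')$
with~$\kappa'\leq\kappa''\leq\kappa$. We can then move~$\lambda$ to~$\lambda'$,
$\kappa$ to~$\kappa'$ and~$a$ to~$v$, in this order, without changing the
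signature or the index. The claim follows from Corollary~\ref{cor:projection}
for the index datum~$(\Bdd(\cH),\Cpt(\cH),D,v)$.
\end{proof}

\begin{remark}
Condition \eqref{eq:invertible} does not involve~$\norm a$. It holds
for~$\kappa=g/\lambda$ and~$\lambda\geq6C/g$. It also holds
whenever~$\kappa C\leq g^2/5$ and~$\kappa\lambda>2g$. This includes the range
$\kappa C\leq g^3/(12\norm a)$, $\kappa\lambda>2g$ of \cite{LS19,DSW,vdD}, and
the global-norm range~$\kappa C<g^3/(4.56\norm a+g)$, $\kappa\lambda>2g$
of \cite{CS}. Given~$0<\varepsilon<1$, it holds for
\[
  (1+\varepsilon)\frac{C}{2\lambda^2}\leq\kappa\leq(1-\varepsilon)\frac{2g^2}{C}
\]
as soon as~$g\lambda/C$ is large enough. By Theorem~\ref{thm:exact} below,
applied to multiples of unitaries, neither of the constants~$\frac12$ and~$2$
can be improved.
\end{remark}

\section{Optimality of the range}\label{sec:optimal}
We begin with an obstruction that applies to any method of truncation.

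\begin{example}\label{ex:shift}
On~$\ell^2(\Z)$ let~$D\delta_n=Cn\delta_n$ and~$v\delta_n=\delta_{n+1}$.
Then~$\norm{[D,v]}=\norm{[D,v^*]}=C$, and the index pairings of~$v$ and~$v^*$
are~$-1$ and~$1$. For~$\lambda<C$, the range of~$\chi_{[-\lambda,\lambda]}(D)$
is~$\CC\delta_0$, and~$D$, $v$ and~$v^*$ all compress to zero on it. So the
truncated data do not determine the index. In the same way, $hvh=hv^*h=0$
for~$h=\varphi(D)$ with~$\varphi\in\mathrm C_{\mathrm c}(-C,C)$, so the bound
on~$\lambda'$ in Corollary~\ref{cor:module} is optimal.
\end{example}

\subsection{Extremal pairs}

\begin{definition}
Let~$r>0$. A $b$-pair~$(X,H)$ on a finite-dimensional space is \emph{singular
at}~$r$ if~$\pm r\notin\spc(X)$ and the compression of~$X+H$
to~$\ran\chi_{[-r,r]}(X)$ has non-zero kernel.
\end{definition}

The last branch of~$R$ comes from the following matrices.

\begin{lemma}\label{lem:three}
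Let~$H=\diag(1,-1,-1)$. For~$b_0\leq b<1$ there is a $b$-pair~$(X_b,H)$
on~$\CC^3$, depending continuously on~$b$, such that\textup{:}
\begin{enumerate}
\item $X_b$ has an eigenvector~$\eta$ with eigenvalue~$R(b)$, and its other two
eigenvalues lie in~$(-R(b),R(b))$\textup{;}
\item the compression of~$X_b+H$ to~$\eta^\perp$ has non-zero kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
Write~$R=R(b)$, $m=\sqrt{R+(1-b)/2}$ and~$w=\sqrt{1-b^2}$. By
Lemma~\ref{lem:threshold}, these numbers satisfy \eqref{eq:mw1}
and~$2mw\leq1+b$. By \eqref{eq:mw1},
\begin{equation}\label{eq:n}
  n\defeq\frac{R-b+mw}{2m^2}=\frac12\Big(3-R-\frac wm\Big),
\end{equation}
and the two expressions show that~$0<n<1$. We claim that
\[
  (1-b)n<mw\leq(1+b)n.
\]
The first inequality holds because~$1-b<w\leq mw$. Since~$2m^2-1-b=2(R-b)$, the
second is equivalent to~$2mw\leq1+b$.

Let~$Y=\diag(b,-b)$. By the claim, there is a unique~$z\in\R^2$ with~$z_1>0$,
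$z_2\geq0$ and
\[
  \norm z^2=n,\qquad\ip{z,(1+Y)z}=mw.
\]
It depends continuously on~$b$. Put~$\alpha\defeq\sqrt{1-n}$ and
\[
  \beta\defeq\alpha^{-1}(R-Y)z,\qquad
  X_b\defeq\begin{pmatrix}b&\beta^*\\\beta&Y\end{pmatrix},\qquad
  \eta\defeq\begin{pmatrix}\alpha\\z\end{pmatrix}.
\]
Then~$X_bH+HX_b=\diag(2b,-2b,2b)$, so we have a $b$-pair. By \eqref{eq:n},
\[
  \ip{z,(R-Y)z}=(R+1)n-mw=(R-b)\alpha^2,
\]
which shows that the unit vector~$\eta$ satisfies~$X_b\eta=R\eta$. By Cauchy
interlacing, the other eigenvalues satisfy~$x_3\leq-b\leq x_2\leq b$.
Since~$\beta_1\neq0$, the equation~$X_b\xi=b\xi$ has only the trivial solution,
so~$x_2<b$. Taking the trace gives~$x_3=b-x_2-R>-R$. This proves (1).

For (2), let~$L=X_b+H$, let~$\delta_1$ be the first basis vector, and put
\[
  \psi\defeq m\eta-\frac1w\begin{pmatrix}0\\(1+Y)z\end{pmatrix}.
\]
Then~$\ip{\eta,\psi}=0$ and~$\ip{\delta_1,\psi}=m\alpha\neq0$. We have
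$L\eta=(R-1)\eta+2\alpha\delta_1$ and~$(1-Y)(1+Y)=w^2$. Comparing the last two
coordinates, we find
\[
  L\psi=\big((R-1)m+w\big)\eta+t\delta_1
\]
for some scalar~$t$. Taking the inner product with~$\eta$ gives
\[
  (R-1)m+w+t\alpha=\ip{L\eta,\psi}=2m\alpha^2=(R-1)m+w,
\]
where the last step is \eqref{eq:n}. So~$t=0$, and~$L\psi$ is a multiple
of~$\eta$.
\end{proof}

\begin{proposition}\label{prop:singular}
Let~$0<b<1$ and~$0<r<R(b)$. For some~$b'<b$ there is a $b'$-pair that is
singular at~$r$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:threshold}, $r=R(b_r)$ for a unique~$b_r<b$. If~$b_r>b_0$,
take~$(X_{b'},H)$ from Lemma~\ref{lem:three} with~$b'$ slightly larger
than~$b_r$. The largest eigenvalue of~$X_{b'}$ exceeds~$r$, and by continuity
the other two lie in~$(-r,r)$. So the pair is singular at~$r$.

If~$b_r\leq b_0$, let~$0\leq x<\min(1,r)$ and~$y>r$, and put
\[
  X=\begin{pmatrix}-x&0\\0&y\end{pmatrix},\qquad
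  H=\begin{pmatrix}x&\sqrt{1-x^2}\\\sqrt{1-x^2}&-x\end{pmatrix}.
\]
The compression of~$X+H$ to the first coordinate vanishes. Moreover
\[
  XH+HX=(y-x)H-x(x+y)
\]
has norm~$y-x+x(x+y)$. Let~$y$ tend to~$r$. Let~$x$ tend to~$r$
if~$r\leq\frac13$, to~$(1-r)/2$ if~$\frac13\leq r\leq1$, and to~$0$
if~$r\geq1$. The norm then tends to~$2r^2$, $r-(1-r)^2/4$ and~$r$,
respectively. By \eqref{eq:R}, the limit is~$2b_r<2b$ in each case.
\end{proof}

\subsection{Failure of the signature formula}

\begin{theorem}\label{thm:exact}
For~$C,\kappa,\lambda>0$ the following are equivalent\textup{:}
\begin{enumerate}
\item For every odd spectral triple~$(\cA,\cH,D)$ and every unitary~$v\in\cA$
with~$\norm{[D,v]}\leq C$, the matrix~$L_{\kappa,\lambda}$ is invertible and
$\frac12\sig(L_{\kappa,\lambda})=\ip{[v],[D]}$.
\item $\kappa C<2$ and~$\kappa\lambda\geq R(\kappa C/2)$.
\end{enumerate}
If~$\kappa C<2$ and~$\kappa\lambda<R(\kappa C/2)$, there is even an example in
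which~$L_{\kappa,\lambda}$ is invertible but its half-signature differs from
the index.
\end{theorem}

\begin{proof}
That (2) implies (1) is Theorem~\ref{thm:signature}. Put~$b=\kappa C/2$
and~$r=\kappa\lambda$, and suppose first that~$b<1$ and~$r<R(b)$. Let~$(X,H)$
be a $b'$-pair on~$\cK$ as in Proposition~\ref{prop:singular}.
For~$\varepsilon>0$ define operators on~$\cH=\cK^4$ by
\begin{gather*}
  \kappa D=\diag(-X-\varepsilon,\;X+\varepsilon,\;X-\varepsilon,\;-X+\varepsilon),\\
  v(\xi_1,\xi_2,\xi_3,\xi_4)=(\xi_4,H\xi_1,\xi_2,H\xi_3),
\end{gather*}
and let~$\cA=\Bdd(\cH)$. The non-zero blocks of~$\kappa[D,v]$
are~$\pm(XH+HX)+2\varepsilon H$ and~$-2\varepsilon$, one in each row and
column. So~$\norm{[D,v]}\leq C$ for~$\varepsilon\leq b-b'$.

Let~$X_0$ and~$H_0$ be the compressions of~$X$ and~$H$
to~$\cK_0=\ran\chi_{[-r,r]}(X)$. Since~$\pm r\notin\spc(X)$, the range
of~$\chi_{[-\lambda,\lambda]}(D)$ is~$\cK_0^4$ for small~$\varepsilon$.
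Then~$L_{\kappa,\lambda}$ is the direct sum of the four matrices
\[
  \begin{pmatrix}\pm X_0&H_0\\H_0&\pm X_0\end{pmatrix}+\varepsilon,\qquad
  \begin{pmatrix}\pm X_0&1\\1&\mp X_0\end{pmatrix}-\varepsilon.
\]
For~$\varepsilon<1$, the last two are invertible with signature zero. The first
two are unitarily equivalent to~$\varepsilon\pm N$,
where~$N=(X_0+H_0)\oplus(X_0-H_0)$. For small~$\varepsilon$ they are invertible,
and their signatures add up to~$2\dim\ker N>0$. The index pairing is zero,
because~$\cH$ is finite-dimensional. This proves the last assertion.

Now let~$b\geq1$. If~$r<1+\sqrt2$, then~$r<R(\tilde b)$ for some~$\tilde b<1$,
and the example above for~$\tilde b$ violates (1). If~$r\geq1+\sqrt2$,
take~$\kappa D=\diag(1,-1)$
and~$v=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
Then~$\norm{[D,v]}=2/\kappa\leq C$, and~$L_{\kappa,\lambda}=L_\kappa$ has the
singular direct summand~$\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$.
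\end{proof}

\begin{remark}
The examples can be made infinite-dimensional by adding a summand on
which~$v=1$. This changes neither the signature nor the index.
\end{remark}

\appendix

\section{The threshold function}
We verify the properties of~$R$ that were used above.

\begin{lemma}\label{lem:threshold}
The function~$R$ is a well-defined, strictly increasing homeomorphism
from~$[0,1)$ onto~$[0,1+\sqrt2)$. For~$b_0\leq b<1$, the numbers~$R=R(b)$,
$m=\sqrt{R+(1-b)/2}$ and~$w=\sqrt{1-b^2}$ satisfy \eqref{eq:mw1}
and~$2mw\leq1+b$.
\end{lemma}

\begin{proof}
The first three branches of \eqref{eq:R} are strictly increasing, and they
match at~$\frac19$ and~$\frac12$. For~$r\geq1$ and~$\frac12\leq b\leq1$, the
function~$\Phi$ of \eqref{eq:Phi} is strictly increasing and unbounded in~$r$,
and strictly decreasing in~$b$. Also~$\Phi(1,b)\leq-2+\sqrt{15/4}<0$.
So~$\Phi(\cdot,b)$ has a unique root in~$(1,\infty)$, which increases strictly
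and continuously with~$b$. For~$b=1$ it is~$1+\sqrt2$.

With~$m_r\defeq\sqrt{r+(1-b)/2}$ we have
\[
  \Phi(r,b)=m_r^2(r-3)+2m_rw+r-b,
\]
which gives \eqref{eq:mw1}. Let~$b_0\leq b<1$ and
\[
  r_0\defeq\frac{1+b}{4(1-b)}-\frac{1-b}2=2b+\frac{6b^2-3b-1}{4(1-b)}.
\]
Since~$b_0$ is the positive root of~$6b^2-3b-1$, we have~$r_0\geq2b>1$, and
$r_0=2b$ for~$b=b_0$. Moreover~$2m_{r_0}w=1+b$
and~$r_0+1=(3-2b)m_{r_0}^2$, so that
\[
  \Phi(r_0,b)=m_{r_0}^2(r_0-2b)\geq0.
\]
At~$b=b_0$ this shows that the last two branches of~$R$ match. In general it
shows that~$R(b)\leq r_0$, whence~$2mw\leq1+b$.
\end{proof}

\begin{lemma}\label{lem:constants}
For~$\frac12<b<1$ and~$R=R(b)$, there are~$m\geq1$ and~$w>0$ that satisfy
\eqref{eq:mw1} and \eqref{eq:mw2}.
\end{lemma}

\begin{proof}
For~$b\geq b_0$, take~$m$ and~$w$ from Lemma~\ref{lem:threshold}. Then
\eqref{eq:mw2} reads~$1-b^2\leq1-y^2$, which is true.

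For~$\frac12<b<b_0$ we have~$R=2b$. Take~$m^2=b/(2b-1)\geq1$
and~$w=2(1-b)m$. The left-hand side of \eqref{eq:mw1} is~$m^2(1-2b)+b=0$. The
function~$\gamma(y)\defeq w^2/(1-y)-b-y$ is convex on~$[-b,b]$, and
\[
  \gamma(b)=4(1-b)m^2-2b=2(m^2-R),\qquad
  \gamma(b)-\gamma(-b)=2b\Big(\frac{w^2}{1-b^2}-1\Big).
\]
The inequality~$w^2\geq1-b^2$ amounts to~$4b(1-b)\geq(1+b)(2b-1)$, that is,
to~$6b^2-3b-1\leq0$, which holds. So~$\gamma\leq2(m^2-R)$ on~$[-b,b]$, and this
is \eqref{eq:mw2}.
\end{proof}

\section{A commutator estimate}
The following estimate was used in Theorem~\ref{thm:invertible}. The proof is
the usual Fourier argument, cf.~\cite[Theorem 3.2.32]{BR}.

\begin{lemma}\label{lem:taper}
Let~$X$ be self-adjoint, and let~$H$ be a bounded operator that
preserves~$\dom X$, with~$\norm{XH+HX}\leq2b$. For~$G(x)=(1-x^2/r^2)_+^2$ we
have~$\norm{[G(X),H]}\leq6b/r$.
\end{lemma}

\begin{proof}
By rescaling~$X$ we may assume~$r=1$.
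Differentiating~$\ee^{\ii tX}H\ee^{\ii tX}$ on~$\dom X$ shows
that~$\norm{\ee^{\ii tX}H-H\ee^{-\ii tX}}\leq2b\abs t$. The Fourier
transform~$\widehat G$ is even and integrable, so
\[
  [G(X),H]=\frac1{2\pi}\int_\R\widehat G(t)
  \big(\ee^{\ii tX}H-H\ee^{-\ii tX}\big)\dd t.
\]
We have~$\norm{G'}_2^2=256/105$ and~$\norm{G''}_2^2=128/5$. The Cauchy--Schwarz
inequality with the weight~$9+t^2$ and Plancherel's theorem give
\[
  \Big(\frac1{2\pi}\int_\R\abs{t\widehat G(t)}\dd t\Big)^2
  \leq\frac{9\norm{G'}_2^2+\norm{G''}_2^2}{6}<9.\qedhere
\]
\end{proof}

\end{document}
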